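\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dv}{\operatorname{div}}

\title{\bf Integral Biflow Maximization by Parity Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with two source-sink pairs is a {\em Seymour graph} if, whatever nonnegative integral capacities its edges receive, some integral biflow has value equal to the minimum capacity of a bicut. Ding, Tao, Yang and Zang showed that such a biflow can be found in $O(n^3+m^2)$ time, where $n$ and $m$ are the numbers of vertices and edges. They proved a structure theorem for Seymour graphs and designed three algorithms for the resulting classes. We give a short proof that uses no structure theory and improves the bound to $O(nm)$. A greedy procedure finds a forest whose edges can each lose one unit of capacity without affecting the minimum bicut. All parity defects can be repaired inside this forest, after which two ordinary flows give the answer.

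\vskip 4mm
\noindent {\bf MSC 2020 subject classification.} Primary: 90C27, 05C21, 05C85.

\noindent {\bf Key words.} Biflow, bicut, Seymour graph, parity, algorithm.
\end{abstract}

\section{Introduction}

For one commodity, the theory of Ford and Fulkerson \cite{FF} supplies a min-max formula and an integral optimum, and both can be computed efficiently. For two commodities in an undirected network the formula survives, but integrality may be lost. This paper deals with computing an integral optimum in those graphs where it is never lost.

We first fix the terminology. Let $G=(V,E)$ be a loopless graph with $n$ vertices, $m\ge 1$ edges, and four distinct terminals $s_1,t_1,s_2,t_2$. (If the two pairs shared a vertex, the problem below would be an ordinary maximum flow problem with that vertex as the source.) For $U\subseteq V$, the set of edges with exactly one end in $U$ is $\delta(U)$, and $\delta(v):=\delta(\{v\})$. For a function $\alpha$ and a subset $X$ of its domain, $\alpha(X):=\sum_{x\in X}\alpha(x)$. The incidence vector of an edge set $S$ is $\chi_S$, and $\chi_e:=\chi_{\{e\}}$. All congruences are modulo $2$.

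Let ${\cal P}_i$ be the set of simple $s_i$-$t_i$ paths, let ${\cal P}:={\cal P}_1\cup{\cal P}_2$, and let $c:E\to\mathbb Z_+$ be a capacity function. A {\em biflow} in the network $(G,c)$ is a function $f:{\cal P}\to\mathbb R_+$ such that the paths through each edge $e$ have total weight at most $c(e)$. If this weight equals $c(e)$, then $f$ {\em saturates} $e$. The {\em value} of $f$ is $f({\cal P})$. A {\em bicut} is an edge set $K$ meeting every path in ${\cal P}$, and $\tau(c)$ denotes the minimum of $c(K)$ over all bicuts. Plainly no biflow has value above $\tau(c)$. Following \cite{DTYZ}, we call $G$ a {\em Seymour graph} if for every $c:E\to\mathbb Z_+$ there is an integral biflow in $(G,c)$ of value $\tau(c)$.

In an arbitrary graph the value $\tau(c)$ is reached by a half-integral biflow (Hu \cite{Hu}). It is reached by an integral one if $c(\delta(v))$ is even at all vertices (Rothschild and Whinston \cite{RW}), or merely at all nonterminals (Rajagopalan \cite{R}). Without such hypotheses, maximizing an integral biflow is $NP$-hard (Even, Itai and Shamir \cite{EIS}), although Korach and Penn \cite{KP} solved the case in which $G+\{s_1t_1,s_2t_2\}$ is planar. Seymour graphs owe their name to the following characterization; see also \cite[Theorem 71.2]{Sch}.

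\begin{theorem}[Seymour \cite{Sey77}]\label{seymour}
Let $F$ consist of a cycle $s_1s_2uvs_1$ and two pendant edges $ut_1$ and $vt_2$. Then $G$ is a Seymour graph if and only if no subgraph of $G$ can be contracted to $F$, with each terminal going to its namesake, where the names $s_i$ and $t_i$ may be swapped for either $i$.
\end{theorem}

This theorem does not say how to find the biflow. Truemper \cite{Tr} gave polynomial algorithms, based on decomposition, for matroids with the max-flow min-cut property. The work closest to ours is that of Ding, Tao, Yang and Zang \cite{DTYZ}, whose main theorem finds a maximum integral biflow in a Seymour graph in $O(n^3+m^2)$ time. They sort suitably connected Seymour graphs into four classes, described by planar pieces, $3$-sums and bridges, and treat these classes with three different algorithms. We prove their theorem with a better bound; note that $nm\le n^2+m^2$.

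\begin{theorem}\label{main}
There is a combinatorial algorithm that, given a Seymour graph $G$ and a capacity function $c:E\to\mathbb Z_+$, finds a maximum integral biflow in $(G,c)$ in $O(nm)$ time, and hence in $O(n^3+m^2)$ time.
\end{theorem}

The proof works directly from the definition of a Seymour graph, applied once to a slightly reduced capacity function. It neither uses nor reproves Theorem \ref{seymour} or the structure theorem of \cite{DTYZ}. The only results it takes from the literature are standard facts about single-commodity flows and graph search.

Several ingredients are classical. Repairing parity with a $T$-join goes back to Edmonds and Johnson \cite{EJ}, and the parity constraint on a cut of saturated edges is familiar from the edge-disjoint paths problem; see Frank \cite{Fr}. The three lemmas of Section 3 are also known, and we include their short proofs to account for the running time. What we add is the use of a maximal slack forest (Theorem \ref{parity}) to reduce the problem to the Eulerian case.

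Section 2 proves that the parity defects can be repaired within such a forest. Section 3 collects the flow tools, and Section 4 states the algorithm and proves Theorem \ref{main}.

\section{Parity Description}

For $i=1,2$, define $d_i:V\to\mathbb Z$ by $d_i(s_i)=1$, $d_i(t_i)=-1$, and $d_i(v)=0$ elsewhere. A set $U\subseteq V$ {\em separates} the $i$th pair if it contains exactly one of $s_i,t_i$, that is, if $|d_i(U)|=1$. Given $k_1,k_2\in\mathbb Z_+$, the {\em cut condition} and the {\em parity condition} on a capacity function $a$ are, respectively,
\begin{align}
a(\delta(U))&\ge k_1|d_1(U)|+k_2|d_2(U)| &&\text{for all } U\subseteq V, \tag{C}\\
a(\delta(v))&\equiv k_1d_1(v)+k_2d_2(v) &&\text{for all } v\in V. \tag{P}
\end{align}

Call $S\subseteq E$ a {\em slack forest} of $(G,c)$ if
\[
(V,S)\text{ is a forest},\qquad c-\chi_S\ge 0,\qquad\text{and}\qquad \tau(c-\chi_S)=\tau(c).
\]
The empty set is a slack forest. A slack forest $S$ is {\em maximal} if there is no edge $e\notin S$ for which $S\cup\{e\}$ is a slack forest.

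\begin{theorem}\label{parity}
Let $G$ be a Seymour graph, let $S$ be a maximal slack forest of $(G,c)$, and put $b:=c-\chi_S$ and $\tau:=\tau(c)$. Let $\lambda$ be the minimum capacity of an $s_1$-$t_1$ cut in $(G,b)$. Then for some $k_1\in\{\lambda,\lambda-1\}$, the numbers $k_1$ and $k_2:=\tau-k_1$ are nonnegative and
\begin{itemize}
\item[(i)] $b$ satisfies {\rm (C)};
\item[(ii)] $b+\chi_J$ satisfies {\rm (P)} for some $J\subseteq S$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof.} Since $G$ is a Seymour graph, $(G,b)$ has an integral biflow $f$ of value $\tau(b)=\tau$. Put $l_i:=f({\cal P}_i)$, so that $l_1+l_2=\tau$. We have $l_1\le\lambda$, and also $\lambda\le\tau$ because every bicut disconnects $s_1$ from $t_1$. Choose $k_1\in\{\lambda,\lambda-1\}$ with $k_1\equiv l_1$. Then
\[
0\le l_1\le k_1\le\lambda,\qquad 0\le k_2\le l_2,\qquad k_2\equiv l_2.
\]

(i) If $U$ separates both pairs, then $\delta(U)$ is a bicut, so $b(\delta(U))\ge\tau=k_1+k_2$. If $U$ separates only the first pair, then $b(\delta(U))\ge\lambda\ge k_1$. If it separates only the second, then $b(\delta(U))\ge l_2\ge k_2$. If it separates neither, there is nothing to check.

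(ii) Let $U$ be the vertex set of a component of $(V,S)$. We claim that

\smallskip
(1) $f$ saturates every edge of $\delta(U)$ in $(G,b)$.
\smallskip

Suppose $e\in\delta(U)$ is not saturated. By integrality, $b-\chi_e\ge0$ and $f$ is a biflow in $(G,b-\chi_e)$. Hence $\tau\le\tau(b-\chi_e)\le\tau(b)=\tau$. As $e$ joins two components of $(V,S)$, the set $S\cup\{e\}$ is a larger slack forest. This contradiction proves (1).

A path in ${\cal P}_i$ has an odd number of edges in $\delta(U)$ exactly when $U$ separates the $i$th pair. So (1) gives
\[
b(\delta(U))=\sum_{Q\in{\cal P}}f(Q)\,|E(Q)\cap\delta(U)|\equiv l_1d_1(U)+l_2d_2(U)\equiv k_1d_1(U)+k_2d_2(U).
\]
Let $T$ be the set of vertices at which $b$ violates (P). Summing over $v\in U$, and noting that edges inside $U$ are counted twice, we get
\[
|T\cap U|\equiv b(\delta(U))+k_1d_1(U)+k_2d_2(U)\equiv 0.
\]
Thus every tree of $(V,S)$ contains an even number of vertices of $T$. Root each tree, and let $J$ consist of those edges of $S$ that have an odd number of vertices of $T$ in the subtree below them. The vertices of odd degree in $(V,J)$ are precisely those of $T$, so $b+\chi_J$ satisfies (P). \qed

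\medskip
The biflow $f$ occurs only in the proof. Given $b$, $S$, $k_1$ and $k_2$, a set $J$ as in (ii) exists if and only if every tree of $(V,S)$ meets $T$ evenly. So the construction just described finds $J$, or shows that there is none, in $O(n+m)$ time.

\section{Network Flows}

From now on we assume that $n=O(m)$, as isolated nonterminals can be deleted. Fix an arbitrary orientation of each edge. A {\em flow} in a network with capacities $b$ is a function $g:E\to\mathbb Z$ with $|g|\le b$; a negative value means that the flow runs against the orientation. The {\em divergence} $\dv_g(v)$ is the net amount leaving $v$. An {\em $s$-$t$ flow of value $k$} has divergence $k$ at $s$, $-k$ at $t$, and $0$ elsewhere. We use three standard facts.

\medskip
(3.1) Let $d:V\to\mathbb Z$ satisfy $d(V)=0$. A flow with divergence $d$ exists if and only if $d(U)\le b(\delta(U))$ for all $U\subseteq V$ (Gale \cite{Ga}). One maximum flow computation finds such a flow or shows that there is none. A maximum flow, and with it a minimum cut, can be computed in $O(nm)$ time \cite{KRT,O}.

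\smallskip
(3.2) From an $s$-$t$ flow $g$ of value $k\ge0$ one can extract, in $O(nm)$ time, at most $m$ simple $s$-$t$ paths with positive integral weights of total $k$, such that the weight through each edge $e$ is at most $|g(e)|$ \cite[Section 3.5]{AMO}.

\smallskip
(3.3) The strong components of a digraph can be found in linear time \cite{Ta}.

\medskip
Let $G_1$ arise from $G$ by merging $s_2$ into $s_1$ and $t_2$ into $t_1$. Let $G_2$ arise from $G$ by merging $t_2$ into $s_1$ and $s_2$ into $t_1$. Both graphs keep the edge set $E$, so they may have loops.

\begin{lemma}[Hu \cite{Hu}]\label{hu}
For every $b:E\to\mathbb Z_+$, the number $\tau(b)$ is the smaller of the minimum $s_1$-$t_1$ cut capacities in $(G_1,b)$ and $(G_2,b)$. Hence, for $k\in\mathbb Z_+$, we have $\tau(b)\ge k$ if and only if both networks have an $s_1$-$t_1$ flow of value $k$.
\end{lemma}

\noindent{\bf Proof.} The $s_1$-$t_1$ cuts of $G_1$ and $G_2$, taken together, are the sets $\delta(U)$ with $U\subseteq V$ separating both pairs. Each of these is a bicut. Conversely, let $K$ be a bicut, and let $U_i$ be the vertex set of the component of $(V,E\setminus K)$ containing $s_i$. Since $U_i$ separates the $i$th pair, one of $U_1$, $U_2$ and their symmetric difference separates both pairs. This set $U$ is a union of components, so $\delta(U)\subseteq K$. The second assertion follows from (3.1). \qed

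\medskip
The {\em residual digraph} of a flow $g$ has, for each edge $e$ and each ordering $u,v$ of its ends, an arc $(u,v)$ whenever the signed amount sent from $u$ to $v$ along $e$ is less than $b(e)$. The next lemma is a form of the usual description of minimum cuts by strong components; see Picard and Queyranne \cite{PQ}.

\begin{lemma}\label{residual}
Let $g$ be a flow in $(H,b)$, where $H$ is $G_1$ or $G_2$. Let $D$ be its residual digraph, and let $e=uv$ be an edge of $H$ with $b(e)\ge1$. Then $(H,b-\chi_e)$ has a flow with the same divergence as $g$ if and only if $u$ and $v$ lie in the same strong component of $D$. In that case such a flow can be found in $O(m)$ time.
\end{lemma}

\noindent{\bf Proof.} If $e$ is a loop, reset $g(e)$ to $0$. If $|g(e)|<b(e)$, then $D$ contains both $(u,v)$ and $(v,u)$, and $g$ itself will do. So assume that $u\ne v$ and that $g$ sends $b(e)$ units from $u$ to $v$ along $e$. Then $e$ contributes the single arc $(v,u)$ to $D$, and $u,v$ lie in the same strong component exactly when $D$ has a directed $u$-$v$ path.

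If there is such a path, graph search finds a simple one, which cannot use the arc $(v,u)$. Reroute one unit from $e$ onto this path. If there is none, let $U$ be the set of vertices reachable from $u$ in $D$. Then $e\in\delta(U)$, and every edge of $\delta(U)$ carries its full capacity out of $U$. Thus $\dv_g(U)=b(\delta(U))>(b-\chi_e)(\delta(U))$, and by (3.1) the required flow does not exist. \qed

\medskip
The last lemma is the feasibility theorem of Rothschild and Whinston. Its proof is the sum-and-difference argument of Sakarovitch \cite{Sa} and Seymour \cite{Sey79}; see also \cite[Chapter 71]{Sch}.

\begin{lemma}[Rothschild and Whinston \cite{RW2}]\label{euler}
Let $k_1,k_2\in\mathbb Z_+$, and let $a:E\to\mathbb Z_+$ satisfy {\rm (P)}. In $O(nm)$ time one can either find an integral biflow of value $k_1+k_2$ in $(G,a)$ or correctly report that $a$ violates {\rm (C)}.
\end{lemma}

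\noindent{\bf Proof.} Use (3.1) to look for flows $h_+$ and $h_-$ in $(G,a)$ with divergences $k_1d_1+k_2d_2$ and $k_1d_1-k_2d_2$. If (C) holds, both exist. So if one is missing, we report that (C) is violated.

Otherwise, treat each $h\in\{h_+,h_-\}$ as follows. Let $Z:=\{e\in E: h(e)\not\equiv a(e)\}$. By (P), every vertex $v$ satisfies $h(\delta(v))\equiv\dv_h(v)\equiv a(\delta(v))$, and so has even degree in $(V,Z)$. Split $Z$ into edge-disjoint cycles and push one unit around each of them, which takes $O(m)$ time. The divergence is unchanged. The capacities are respected, because $|h|\le a-1$ held on $Z$. Afterwards $h(e)\equiv a(e)$ for all $e$.

Now $h_+\equiv h_-$ on every edge, so $f_1:=(h_++h_-)/2$ and $f_2:=(h_+-h_-)/2$ are integral. Moreover, $f_i$ has divergence $k_id_i$, and
\[
|f_1(e)|+|f_2(e)|=\max\{|h_+(e)|,|h_-(e)|\}\le a(e)\qquad\text{for all } e\in E.
\]
Applying (3.2) to $f_1$ and $f_2$ yields the biflow. \qed

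\section{Algorithm}

The input is a Seymour graph $G$ and a capacity function $c:E\to\mathbb Z_+$.

\medskip
\noindent{\bf Step 1.} Compute $\tau:=\tau(c)$ by Lemma \ref{hu}. For $j=1,2$, find an $s_1$-$t_1$ flow $g_j$ of value $\tau$ in $(G_j,c)$. Set $S:=\emptyset$ and $b:=c$.

\medskip
\noindent{\bf Step 2.} Look for an edge $e$ with $b(e)\ge1$ such that
\begin{itemize}
\item $e$ joins two different components of $(V,S)$, and
\item for both $j=1$ and $j=2$, the ends of $e$ in $G_j$ lie in the same strong component of the residual digraph of $g_j$ in $(G_j,b)$.
\end{itemize}
If there is one, use Lemma \ref{residual} to replace each $g_j$ by an $s_1$-$t_1$ flow of value $\tau$ in $(G_j,b-\chi_e)$. Then add $e$ to $S$, lower $b(e)$ by one, and repeat Step 2. If there is none, go to Step 3.

\medskip
\noindent{\bf Step 3.} Compute the minimum capacity $\lambda$ of an $s_1$-$t_1$ cut in $(G,b)$. For each $k_1\in\{\lambda,\lambda-1\}$ such that $k_1$ and $k_2:=\tau-k_1$ are nonnegative, look for a set $J\subseteq S$ such that $b+\chi_J$ satisfies (P). If one exists, apply Lemma \ref{euler} with $a:=b+\chi_J$. Output the first biflow obtained.

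\bigskip
\noindent{\bf Proof of Theorem \ref{main}.} We first show that

\smallskip
(1) when Step 3 begins, $S$ is a maximal slack forest of $(G,c)$ and $b=c-\chi_S$.
\smallskip

Suppose that, at the start of a round of Step 2, $S$ is a slack forest, $b=c-\chi_S$, and each $g_j$ is an $s_1$-$t_1$ flow of value $\tau$ in $(G_j,b)$. This is so after Step 1. For $e\notin S$, the set $S\cup\{e\}$ is a slack forest exactly when $e$ joins two components of $(V,S)$, $b(e)\ge1$, and $\tau(b-\chi_e)\ge\tau$. By Lemmas \ref{hu} and \ref{residual}, the last inequality is equivalent to the test on strong components in Step 2. So each round preserves the three properties, and Step 2 ends only when $S$ is maximal. This proves (1).

\smallskip
(2) Step 3 outputs a maximum integral biflow in $(G,c)$.
\smallskip

By (1), Theorem \ref{parity} applies. For the value of $k_1$ that it provides, Step 3 finds a set $J$. The function $a=b+\chi_J$ satisfies (P), and it satisfies (C) because $b$ does and $a\ge b$. So Lemma \ref{euler} returns a biflow for at least one of the values tried. Whichever value produces the output, we have $a\le b+\chi_S=c$. Hence the output is an integral biflow in $(G,c)$ of value $k_1+k_2=\tau(c)$, and it is therefore maximum. This proves (2).

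It remains to count the time. Step 1 consists of four maximum flow computations. As $S$ is a forest, Step 2 has at most $n$ rounds. A round computes the components of $(V,S)$ and the strong components of two digraphs, scans the edges once, and updates at most two flows. By (3.3) and Lemma \ref{residual}, it takes $O(m)$ time. Step 3 consists of one maximum flow computation, at most two linear-time searches for $J$, and at most two applications of Lemma \ref{euler}. The total is $O(nm)$. \qed

\medskip
We close with two remarks. First, the algorithm makes at most nine maximum flow computations and does $O(nm)$ other work. So Karzanov's classical $O(n^3)$ flow algorithm \cite{Ka} is already enough for the bound $O(n^3+m^2)$. Second, the algorithm may be run on any graph, and whatever it outputs is a maximum integral biflow. If it outputs nothing, the proof of Theorem \ref{parity} shows that $(G,b)$ has no integral biflow of value $\tau(b)$, so $G$ is not a Seymour graph.

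\end{document}
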